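\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Gr}{\mathcal{G}r}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\Four}{\mathfrak{F}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\IC}{\mathrm{IC}}
\newcommand{\rs}{\mathrm{rs}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\lo}{\mathrm{long}}
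\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spr}{Spr}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Twisted affine Grassmannians and the Springer correspondence for symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the functor that links the ramified geometric Satake equivalence with the Springer correspondence for symmetric spaces. This answers a question of Hong--Korkeathikhun, in every twisted type and for every representation of the dual group. As an application, we decompose the direct image of the IC sheaf of any small twisted affine Schubert variety into IC sheaves of nilpotent orbits.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a simply-connected simple complex algebraic group, with Lie algebra $\g$ and Langlands dual group $\check G$. The geometric Satake equivalence turns a representation $V$ of $\check G$ into a perverse sheaf on the affine Grassmannian, whose opposite open cell maps naturally to $\g$. Achar--Henderson \cite{AH} and Achar--Henderson--Riche \cite{AHR} studied the direct image of this sheaf when $V$ is small. They proved that it is a perverse sheaf on the nilpotent cone, and that the Springer correspondence matches it with the Weyl group representation on the zero weight space $V_0$.

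Now let $\sigma$ be a diagram automorphism of $G$ of order $r\in\{2,3\}$. It acts on $\cO=\C[[t]]$ and $\cK=\C((t))$ by $t\mapsto\epsilon t$, for a primitive $r$-th root of unity $\epsilon$. By Zhu \cite{Zh}, each representation $V$ of $H=\check G^\sigma$ gives a perverse sheaf $\IC(V)$ on the twisted affine Grassmannian $\Gr=G(\cK)^\sigma/G(\cO)^\sigma$. Put $K=G^\sigma$, and let $\p\subset\g$ be the $\epsilon$-eigenspace of $\sigma$. It is an infinitesimal symmetric space when $r=2$. On the opposite open cell $U\subset\Gr$, the coefficient of $t^{-1}$ defines a $K$-equivariant map $\pi:U\to\p$.

For $r=2$ and $G$ of type $A$ or $D$, Hong--Korkeathikhun \cite{HK} showed that the Schubert cells which $\pi$ sends into the nilpotent cone $\cN_\p$ are exactly the small ones. They also found that $\pi$ can have fibers of positive dimension on these cells, whereas the argument of \cite{AH,AHR} starts from a finite map. They asked how Zhu's equivalence is related to the Springer correspondence for $\p$.

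In this paper we answer that question. The Springer correspondence for $\p$ is obtained by applying the Fourier transform $\Four$ and restricting to the regular semisimple locus $\p^*_\rs$, cf.\,\cite{Gri,He,CVX}. So we set
\[
\Psi(V)=\pi_!\big(\IC(V)|_U\big),\qquad \Phi(V)=\Four\,\Psi(V),
\]
and the problem is to find $\Phi(V)|_{\p^*_\rs}$. The answer takes two different forms.

If $G$ is not of type $A_{2\ell}$, let $H_\lo\subset H$ be the subgroup generated by the long root subgroups, and let $\cN_\lo$ be its nilpotent cone. The quotient $W_\p=N_H(H_\lo)/H_\lo$ is the little Weyl group of $\p$. It acts on the space of covariants of degree $i$,
\[
E_i(V)=\big(V\otimes\C[\cN_\lo]_i\big)^{H_\lo}.
\]
If $G$ is of type $A_{2\ell}$, then $H=\mathrm{SO}_n$ with $n=2\ell+1$. Let $I\subset \mathrm{SO}_n$ be the group of diagonal sign matrices, and let $\mathrm{Cl}^+$ be the even Clifford algebra of $\C^n$. The group $\Gamma=I\rtimes\fS_n$ acts on
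\[
\Theta(V)=(V\otimes \mathrm{Cl}^+)^I .
\]
A representation $E$ of $W_\p$, resp.\ of $\Gamma$, defines a $K$-equivariant local system $\cL(E)$ on $\p^*_\rs$, see Section \ref{sec:springer}. Our main result combines Theorem \ref{thm:generic} and Theorem \ref{thm:odd}.

\begin{theorem}\label{thm:main}
Let $V$ be any finite-dimensional representation of $H$.
\begin{enumerate}
\item If $G$ is not of type $A_{2\ell}$, then $\Phi(V)|_{\p^*_\rs}$ has no odd cohomology, and
\[
\cH^{2i}\big(\Phi(V)\big)|_{\p^*_\rs}\cong\cL(E_i(V)).
\]
Moreover $\bigoplus_iE_i(V)\cong V_0$, where $W_\p$ acts on $V_0$ as the group generated by the short simple reflections.
\item If $G$ is of type $A_{2\ell}$, then $\Phi(V)|_{\p^*_\rs}\cong\cL(\Theta(V))$. This is a local system of rank $\dim V$, placed in degree zero.
\end{enumerate}
\end{theorem}

Thus in the first case the zero weight space survives, but it is spread over several degrees according to the generalized exponents of $H_\lo$. In that case we also compute the stalk of $\Phi(V)$ at every semisimple element, see Theorem \ref{thm:stalk}. In the second case the whole of $V$ appears. The resulting functor respects tensor products but not exterior powers, so it does not come from an $H$-local system, see Remark \ref{rem:twist}. We work with complex coefficients throughout, and we do not treat the general coefficient rings of \cite{AHR}.

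The proof of (1) has two steps. We first prove a parity statement by means of vanishing cycles. The link between vanishing cycles and weight spaces on the untwisted Grassmannian goes back to Evens--Mirkovi\'c \cite{EM}, see also \cite{FK,BBMY}. We then reduce to $\mathrm{SL}_2$ by equivariant localization, as Ginzburg--Riche \cite{GR} do for costalks, and we recognize the result through a theorem of Khoroshkin--Nazarov--Vinberg \cite{KNV}. The stalk of $\Phi(V)$ at $0$ is a costalk of $\IC(V)$, and this stalk was known, cf.\,\cite{Zh,Ch}.

The proof of (2) adapts the stabilizer argument that Heinloth--Ng\^o--Yun \cite{HNY} and Yun \cite{Yu} use for Kloosterman sheaves. It reduces the theorem to the exterior powers of $\C^n$, for which it follows from \cite{HK} and the work of Chen--Vilonen--Xue \cite{CVX}.

Outside type $A_{2\ell}$, the Springer correspondence is a bijection $E\mapsto\Spr(E)$ from the irreducible representations of $W_\p$ to the IC sheaves of nilpotent $K$-orbits. We extend it additively. Section \ref{sec:app} contains the following consequences of Theorem \ref{thm:main}.

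\begin{theorem}\label{thm:app}
Assume that $G$ is not of type $A_{2\ell}$.
\begin{enumerate}
\item For every $V$ and every irreducible $E$, the multiplicity of $\Spr(E)$ in ${}^p\cH^{2i}\Psi(V)$ equals that of $E$ in $E_i(V)$. It does not occur in odd degrees.
\item If $V$ is small, then $\Psi(V)\cong\bigoplus_i\Spr(E_i(V))[-2i]$.
\end{enumerate}
\end{theorem}

\section{Notation and preliminaries}

\subsection{Root datum}\label{sec:root}
Let $X_N$ be the type of $G$. Fix a maximal torus $T$, a Borel subgroup $B\supset T$ and a pinning, all preserved by $\sigma$. Write $\g_i$ and $\ft_i$ for the $\epsilon^i$-eigenspaces of $\sigma$. The Killing form identifies the dual of $\p=\g_1$ with $\g_{-1}$.

The groups $K$ and $H$ are connected, with maximal tori $S=T^\sigma$ and $T_H=\check T^\sigma$. They share the Weyl group $W$, which is the $\sigma$-fixed part of the Weyl group of $G$. The weight lattice of $H$ is $X_*(T)_\sigma$. Restriction identifies $\ft_H=(\ft^*)^\sigma$ with $(\operatorname{Lie}S)^*$, so
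\[
R:=H^*_S(\mathrm{pt})=\Sym\ft_H,\qquad \deg\ft_H=2 .
\]
If $L\supset T$ is a $\sigma$-stable Levi subgroup, then $L^\sigma$ is connected. Indeed, $N_{L^\sigma}(S)/S$ embeds in the $\sigma$-fixed part of the Weyl group of $L$, and this is already the Weyl group of $(L^\sigma)^\circ$.

For the rest of this subsection, assume $X_N\neq A_{2\ell}$. Then $\sigma$ is the identity on the root space of every $\sigma$-fixed root. The roots of $K$ and those of $H$ are both indexed by the $\sigma$-orbits of roots of $G$, and the fixed roots give the long ones. If the root $\gamma$ of $H$ comes from the orbit of $\alpha$, then its coroot $\check\gamma\in R$ is a positive multiple of $\alpha|_S$.

Put $\fc=\ft_{-1}\subset\p^*$. For $\xi\in\fc$, the centralizer $G_\xi$ is a $\sigma$-stable Levi subgroup, and $\sigma$ preserves a pinning of it. The stabilizer $K_\xi=G_\xi^\sigma$ is connected. Let $H_\xi\supset T_H$ be the connected reductive subgroup of $H$ whose roots come from the roots of $G_\xi$. It has the same Weyl group $W_\xi$ as $K_\xi$.

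A root vanishes on $\fc$ if and only if it is fixed by $\sigma$. Let $\fc_\reg$ be the open set where no other root vanishes. For $\xi\in\fc_\reg$ we have $H_\xi=H_\lo$ and $K_\xi=Z_K(\fc)$, and $W_\xi=W_\lo$ is generated by the long reflections. Hence
\[
N_K(\fc)/Z_K(\fc)=W/W_\lo=N_H(H_\lo)/H_\lo=W_\p .
\]
The subgroup of $W$ generated by the short simple reflections maps isomorphically onto $W_\p$. The four cases are as follows.
\[
\begin{array}{|c|c|c|c|c|}\hline
(X_N,r)&K&H&\text{type of }H_\lo&W_\p\\\hline
(A_{2\ell-1},2)&\mathrm{Sp}_{2\ell}&\mathrm{PSp}_{2\ell}&A_1^\ell&\fS_\ell\\
(D_{\ell+1},2)&\mathrm{Spin}_{2\ell+1}&\mathrm{SO}_{2\ell+1}&D_\ell&\fS_2\\
(E_6,2)&F_4&F_4&D_4&\fS_3\\
(D_4,3)&G_2&G_2&A_2&\fS_2\\\hline
\end{array}
\]

\subsection{Twisted affine Grassmannian}
Let $e_0\in\Gr$ be the base point and $i_0$ its inclusion. We identify the open cell $U$ with the group $\{g\in G(\C[t^{-1}])^\sigma\mid g(\infty)=1\}$. Then $\pi:U\to\p$ is a group homomorphism. For a $\sigma$-stable reductive subgroup $L$, put $U_L=U\cap L(\C[t^{-1}])$. It depends only on the derived group of $L$, and it is a point when $L$ is a torus. The fixed locus of a subtorus $S'\subset S$ in $U$ is $U_{Z_G(S')}$.

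A weight $\lambda$ of $H$ defines a cocharacter $\nu_\lambda=\sum_{i=0}^{r-1}\sigma^i\tilde\lambda$ of $S$, where $\tilde\lambda\in X_*(T)$ is any lift. It also defines a point $e_\lambda\in\Gr$, with stabilizer $G(\cK)^\sigma\cap t^{\nu_\lambda}G(\cO)t^{-\nu_\lambda}$. As $\lambda$ runs over the dominant weights, $\Gr$ is the disjoint union of the Schubert cells $\Gr_\lambda=G(\cO)^\sigma e_\lambda$. It is also the disjoint union of the Birkhoff strata $UKe_\lambda$.

Let $\gamma_0$ be the highest short root of $H$. A dominant weight $\lambda$ is \emph{small} if $\lambda\nsucceq2\gamma_0$. A representation is small if all its highest weights are.

For a cocharacter $\nu$ of $S$, let $U^\nu\subset U$ be the closed set where $q(g)=\lim_{s\to0}\nu(s)g\nu(s)^{-1}$ exists. When $\nu$ is dominant and regular we write $U^+$. We use the following facts. They are proved for \'etale sheaves, and they pass to the classical topology by comparison.
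\begin{enumerate}
\item[(S1)] The functor $V\mapsto\IC(V)$ is an equivalence onto the category of $G(\cO)^\sigma$-equivariant perverse sheaves. It takes tensor product to convolution, and the simple module of highest weight $\lambda$ to the IC sheaf of $\overline{\Gr}_\lambda$ \cite{Zh}.
\item[(S2)] If $\nu$ is regular, then $\dim(U^\nu\cap\Gr_\lambda)\le\frac12\dim\Gr_\lambda$. This holds for every simply-connected semisimple group with a pinned automorphism \cite[Lemma 3.7]{ALRR}.
\item[(S3)] Let $\nu$ be dominant with centralizer $M$, so that $q:U^\nu\to U_M$. Then $q_!(\IC(V)|_{U^\nu})$ is the restriction to $U_M$ of the Satake sheaf of $V|_{\check M^\sigma}$, and these identifications are transitive in $M$. In particular $R\Gamma_c(U^+,\IC(V))=V_0$, in degree zero \cite{HR,ALRR}.
\end{enumerate}

Loop rotation contracts $U$ to $e_0$. Hence, for a complex $A$ with finite-dimensional support whose cohomology is constant along the $\mathbb R_{>0}$-orbits,
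\begin{equation}\label{eq:contract}
i_0^!A\cong R\Gamma_c(U,A).
\end{equation}

\subsection{Fourier transform and localization}\label{sec:loc}
Let $\Four$ be the Fourier--Sato transform, without any shift \cite[\S3.7, \S10.3]{KS}. The functor $\Four[\dim\p]$ is a t-exact equivalence on monodromic complexes. If $a$ is the addition map of $\p$, then $\Four\,a_!(A\boxtimes A')\cong\Four A\otimes\Four A'$.

For $\xi\in\p^*$ put
\[
f_\xi(g)=\langle\xi,\pi(g)\rangle,\qquad X_\xi=\{g\in U\mid\re f_\xi(g)\le0\}.
\]
By definition, $\Phi(V)$ is the compactly supported direct image of $\IC(V)$ from $\{(\xi,g)\mid g\in X_\xi\}$ to $\p^*$. In particular,
\begin{equation}\label{eq:stalk}
\Phi(V)_\xi=R\Gamma_c(X_\xi,\IC(V)).
\end{equation}

We need the localization theorem in the following form, cf.\,\cite[\S6]{GKM}. For a prime $\mathfrak q\subset R$, let $S_{\mathfrak q}$ be the identity component of the common kernel of the characters lying in $\mathfrak q$. Let $Z'\subset Z$ be closed $S$-stable semialgebraic subsets of $U$, such that $Z'$ contains the $S_{\mathfrak q}$-fixed points of $Z$. Then for any $S$-equivariant constructible complex $A$, the restriction $H^*_{c,S}(Z,A)\to H^*_{c,S}(Z',A)$ is an isomorphism after localizing at $\mathfrak q$.

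\section{Local systems and Springer sheaves}\label{sec:springer}

This section fixes our conventions for the Springer correspondence. The results are essentially known, cf.\,\cite{Gri,He,CVX}.

\subsection{Case $X_N\ne A_{2\ell}$}
The centralizer in $\p^*$ of an element of $\fc_\reg$ is $\fc$. So $\fc$ is a Cartan subspace in the sense of \cite{Vi}, and
\[
\p^*_\rs:=K\cdot\fc_\reg\cong K\times^{N_K(\fc)}\fc_\reg
\]
is open and dense. It has the connected $W_\p$-cover $K/Z_K(\fc)\times\fc_\reg$. This cover attaches a local system $\cL(E)$ to each representation $E$ of $W_\p$. Define the perverse sheaf $\Spr(E)$ on $\p$ by
\[
\Four\Spr(E)[\dim\p]=\IC(\p^*,\cL(E)).
\]

\begin{lemma}\label{lem:spr}
For irreducible $E$, the sheaves $\Spr(E)$ are exactly the simple $K$-equivariant perverse sheaves on $\cN_\p$, and these are the IC sheaves of the orbit closures. Moreover $\Ext^{j}_K(\Spr(E),\Spr(E'))=0$ for odd $j$.
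\end{lemma}

\begin{proof}
Let $\p_+\subset\p$ and $\p^*_+\subset\p^*$ be the sums of the positive $S$-weight spaces. The annihilator of $\p_+$ is $\fc\oplus\p^*_+$. Consider the proper maps
\[
\mu:K\times^{B^\sigma}\p_+\to\cN_\p,\qquad \mu':K\times^{B^\sigma}(\fc\oplus\p_+^*)\to\p^*.
\]
Then $\Four\mu_*\C$ is a shift of $\mu'_*\C$.

Suppose that $\eta\in\fc\oplus\p^*_+$ is $K$-conjugate to $\xi\in\fc_\reg$. Its component $\eta_0\in\fc$ is a limit of $S$-conjugates of $\eta$, and $K\xi$ is closed, so $\eta_0\in N_K(\fc)\xi$. The orbit of $\eta_0$ under the unipotent radical of $B^\sigma$ is open and closed in $\eta_0+\p_+^*$, so it contains $\eta$. Therefore $\mu'^{-1}(\xi)=N_K(\fc)B^\sigma/B^\sigma$. The components of this variety are permuted simply transitively by $W_\p$. It follows that $\cH^0(\mu'_*\C)|_{\p^*_\rs}=\cL(\C[W_\p])$.

By the decomposition theorem, $\Spr(\C[W_\p])$ is a direct summand of a shift of $\mu_*\C$. In particular it is supported on $\cN_\p$. Up to an even shift, $\Ext^*_K(\mu_*\C,\mu_*\C)$ is the equivariant Borel--Moore homology of the fiber square of $\mu$. That variety is a union of vector bundles over the $K$-orbits in $(K/B^\sigma)^2$, so the odd groups vanish.

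It remains to count. In type $A_{2\ell-1}$ the nilpotent orbits correspond to the partitions of $\ell$, and the reductive parts of the stabilizers are products of symplectic groups \cite{He}. In type $D$, for both values of $r$, the cone $\cN_\p$ is a quadric consisting of $0$ and the highest weight orbit, whose stabilizer is connected. In type $E_6$ there are two nonzero orbits, of dimensions $16$ and $24$, and the stabilizers have reductive parts $\mathrm{Spin}_7$ and $G_2$, cf.\,\cite{Dj,Ki}. In each case all stabilizers are connected, and the number of orbits equals the number of irreducible representations of $W_\p$.
\end{proof}

\subsection{Case $X_N=A_{2\ell}$}
Here $K=\mathrm{SO}_n$ with $n=2\ell+1$, and $\p=\p^*$ is the space of traceless symmetric matrices. The open set $\p^*_\rs$ consists of those with distinct eigenvalues. The eigenvectors of such a matrix form an orthogonal basis, so none of them is isotropic.

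Let $\widetilde Y$ be the variety of tuples $(\xi;v_1,\dots,v_n)$, up to a common change of sign of the $v_i$, where $\xi\in\p^*_\rs$ and the $v_i$ form a basis with
\[
\xi v_i=a_iv_i,\qquad (v_i,v_i)=\prod_{j\neq i}(a_i-a_j)^{-1}.
\]
It is a $K$-torsor over the space of possible $(a_1,\dots,a_n)$, so it is connected. It is a Galois cover of $\p^*_\rs$ with group $(\{\pm1\}^n/\pm1)\rtimes\fS_n=\Gamma$. This defines $\cL(E)$ for a representation $E$ of $\Gamma$.

Let $e_1,\dots,e_n$ be the standard orthonormal basis. The algebra $\mathrm{Cl}^+$ has the basis of monomials $e_A$, where $A\subset\{1,\dots,n\}$ has even size. The group $I$ acts on $e_A$ by a character $\chi_A$, and every character of $I$ occurs once. Thus
\[
\Theta(V)=\bigoplus_AV_{\chi_A}\otimes e_A
\]
has dimension $\dim V$. Let $\fS_n=N_H(I)/I$ act diagonally on $\Theta(V)$, and let $I$ act on the first factor. Together these give the action of $\Gamma$.

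For $0\le j\le \ell$, let $\mathbb O_j\subset\cN_\p$ be the orbit with partition $[2^j1^{n-2j}]$.

\begin{lemma}\label{lem:wedge}
For $0\le j\le\ell$ we have $\Psi(\wedge^j\C^n)=\IC(\overline{\mathbb O}_j)$ and $\Phi(\wedge^j\C^n)|_{\p^*_\rs}\cong\cL(\Theta(\wedge^j\C^n))$.
\end{lemma}

\begin{proof}
Let $\lambda$ be the highest weight of $\wedge^j\C^n$. By \cite[Theorem 4.5]{HK}, $\pi$ is an isomorphism from $\overline{\Gr}_\lambda\cap U$ onto $\overline{\mathbb O}_j$. This gives the first claim.

Let $Y\to\p^*_\rs$ be the family of $\ell$-dimensional subspaces $J\subset\C^n$ with $(J,J)=(J,\xi J)=0$. We use \cite[Theorem 2.2 and \S3.1]{CVX} in the following form. The fiber $Y_\xi$ is a $K_\xi$-torsor, and the restriction of $\Four\,\IC(\overline{\mathbb O}_j)$ to $\p^*_\rs$ is an irreducible summand of rank $\binom nj$ of the permutation local system of $Y$.

For a point of $\widetilde Y$, put $v=\sum v_i$. Lagrange interpolation gives $(v,\xi^kv)=0$ for $0\le k\le2\ell-1$. So the span of $v,\xi v,\dots,\xi^{\ell-1}v$ belongs to $Y_\xi$. We obtain a map $\widetilde Y/\fS_n\to Y$. It is an isomorphism, because on each fiber it is a map of $K_\xi$-torsors. The permutation local system is therefore $\cL(\C[\Gamma/\fS_n])$.

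Let $k$ be the even member of $\{j,n-j\}$, so that $\wedge^j\C^n\cong\wedge^k\C^n$. Then $\Theta(\wedge^j\C^n)$ has the basis $e_A\otimes e_A$ with $|A|=k$, and $\fS_n$ permutes this basis without signs. The space $\C[\Gamma/\fS_n]$ of functions on $I$ has the basis $\chi_A$, with the same action. Hence it is the sum of the irreducible representations $\Theta(\wedge^j\C^n)$ for $0\le j\le\ell$. Their dimensions $\binom nj$ are distinct, and the lemma follows.
\end{proof}

\section{Vanishing cycles on the opposite cell}

In this section $\xi\in\p^*$ is semisimple, $f=f_\xi$, and $F$ is a $G(\cO)^\sigma$-equivariant perverse sheaf, restricted to $U$. Let $L=G_\xi$, with Lie algebra $\fl$ and derived group $L'$. The variety $U_L=U_{L'}$ is open in the twisted affine Grassmannian of $L'$. We stratify it by the $L'(\cO)^\sigma$-orbits. The vanishing cycle functor $\phi_f$ is normalized to preserve perversity.

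\begin{lemma}\label{lem:van}
The perverse sheaf $\phi_fF$ is supported on $U_L$, and it is constructible for the orbit stratification.
\end{lemma}

\begin{proof}
Let $X\subset U$ be the support of $F$. Each $x\in\g[[t]]^\sigma$ defines a vector field $v_x$ on $X$. Since $\pi$ is a homomorphism, $v_x(f)(g)$ is the coefficient of $t^{-1}$ in $\langle\xi,\Ad_g^{-1}x\rangle$. That is,
\[
v_x(f)(g)=\operatorname{Res}\langle\Ad_g\xi,x\rangle\,dt .
\]
Write
\[
\Ad_g\xi=\xi+\sum_{k\ge1}\big(a_k(g)+b_k(g)\big)t^{-k},\qquad a_k(g)\in\fl,\quad b_k(g)\in\fl^\perp .
\]
The loop $t\Ad_g\xi$ is $\sigma$-invariant, so $a_k$ and $b_k$ take values in $\g_{k-1}$. Taking $x\in\g_{1-k}t^{k-1}$, we see that the functions $v_x(f)$ are exactly the linear combinations of the coordinates of the $a_k$ and $b_k$. Their common zero set is $X\cap U_L$.

We now use Moser's method. Let $v=\sum c_jv_{x_j}$, where the $c_j$ are holomorphic near a point of $X$. Near that point the flow of $v$ has the form $\theta(s,g)=h(s,g)\cdot g$. Here $h$ is a holomorphic map to the algebraic quotient of $G(\cO)^\sigma$ that acts on the closure of $X$. It is found by solving
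\[
(\partial_sh)h^{-1}=\sum c_j(h\cdot g)\,x_j,\qquad h(0,g)=1.
\]
The map $(s,g)\mapsto(s,\theta(s,g))$ is a local automorphism of $\C\times X$, and $\theta^*F\cong\C\boxtimes F$ by equivariance. Consequently
\begin{equation}\label{eq:flow}
\theta^*\phi_fF\cong\phi_{f\circ\theta}(\C\boxtimes F).
\end{equation}
Near a point outside $U_L$ we can choose $v$ with $v(f)=1$. Then $f\circ\theta=f+s$, so the right side of \eqref{eq:flow} is zero. This proves the first claim.

The tangent space of the orbit $G\xi$ at $\xi$ is $\fl^\perp$. So near $\xi$ the orbit is the graph of a holomorphic map $\fl^\perp\to\fl$ that vanishes to second order. Expanding at $t=\infty$, we find that each $a_k$ is a polynomial in $b_1,\dots,b_{k-1}$ without constant or linear terms.

Let $x\in\operatorname{Lie}L'(\cO)^\sigma$. Then $v_x(f)$ involves only the $a_k$. Hence $v_x(f)=\sum c_jv_{x_j}(f)$ for some regular functions $c_j$ that vanish on $U_L$. The field $v=v_x-\sum c_jv_{x_j}$ kills $f$, so \eqref{eq:flow} shows that $\phi_fF$ is constant along its flow. On $U_L$ this flow is $g\mapsto\exp(sx)\cdot g$. Compositions of such flows give local coordinates on each orbit, which proves the second claim.
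\end{proof}

\begin{prop}\label{prop:parity}\hfill
\begin{enumerate}
\item If $L$ is a torus, then $H^*_c(X_\xi,F)$ is concentrated in degree zero.
\item If $X_N\neq A_{2\ell}$ and $\xi\in\fc$, then $H^*_c(X_\xi,F)$ is concentrated in even degrees.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\mathbb D$ be Verdier duality, and put $P=\mathbb D\phi_{-f}\mathbb DF$. By Lemma \ref{lem:van}, $P$ is a perverse sheaf on $U_L$ that is constructible for the orbit stratification. The functor $\phi_{-f}$ is the restriction of $R\Gamma_{X_\xi}$ to $f^{-1}(0)$, see \cite[Exercise VIII.13]{KS}. Dualizing and using \eqref{eq:contract} twice, we get
\[
R\Gamma_c(X_\xi,F)\cong i_0^!(F\otimes\C_{X_\xi})\cong i_0^!P\cong R\Gamma_c(U,P).
\]
If $L$ is a torus, then $P$ is supported at $e_0$. This proves (1).

For (2), note that $F$ is a sum of IC sheaves. So $P$ underlies a mixed Hodge module \cite{Sa}. Let $P'$ be a graded piece of its weight filtration, of weight $w$. It suffices to show that $H_c^*(U,P')$ is even. As a subquotient of $P$, the sheaf $P'$ is $S$-equivariant and constructible for the orbit stratification. The same holds for $\mathbb DP'$.

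The strata are stable under loop rotation, so $H^k_c(U,P')=H^k(i_0^!P')$. The left side has weights at most $w+k$, and the right side has weights at least $w+k$. Hence this group is pure. The spectral sequence of the Borel construction then degenerates for reasons of weight. Thus $H^*_{c,S}(U,P')\cong R\otimes H^*_c(U,P')$ is free over $R$.

Let $\nu$ be a regular cocharacter of $S$. By (S2), applied to $L'$, both $R\Gamma_c(U^\nu,P')$ and $R\Gamma_c(U^{-\nu},\mathbb DP')$ lie in degrees $\le0$. By Braden's theorem \cite{Bra} they are dual to each other, so both lie in degree zero. Therefore $H^*_{c,S}(U^\nu,P')$ is even. Since $e_0$ is the only $S$-fixed point, the restriction
\[
H^*_{c,S}(U,P')\to H^*_{c,S}(U^\nu,P')
\]
has torsion kernel. Its source is free, so it is injective. This proves (2).
\end{proof}

The proofs of Lemma \ref{lem:van} and of Proposition \ref{prop:parity}(1) apply unchanged when $G$ is replaced by a $\sigma$-stable Levi subgroup that contains $T$ and whose Lie algebra contains $\xi$.

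\section{The connection between Satake sheaves and Springer sheaves}

We now prove Theorem \ref{thm:main}, treating its two cases separately.

\subsection{Case $X_N\neq A_{2\ell}$}
Fix $V$, and let $Q$ be the fraction field of $R$. For a closed $S$-stable set $Z\subset U$ containing $e_0$, write $\sH(Z)=H^*_{c,S}(Z,\IC(V))$. By (S3) we have $\sH(U^+)=V_0\otimes R$. By localization, restriction gives identifications
\begin{equation}\label{eq:generic}
\sH(Z)\otimes_RQ=\sH(e_0)\otimes_RQ=\sH(U^+)\otimes_RQ=V_0\otimes Q .
\end{equation}
For $\xi\in\fc$ the module $\sH(X_\xi)$ is free, by Proposition \ref{prop:parity}. So it is a lattice in $V_0\otimes Q$, and our aim is to identify this lattice.

For a root $\gamma$ of $H$, consider the sum of the $(2k+1)$-dimensional simple submodules of $V$ for the $\mathfrak{sl}_2$ attached to $\gamma$. Let $V_0^{\gamma,k}$ be its intersection with $V_0$. Then $V_0=\bigoplus_kV_0^{\gamma,k}$, and the reflection $s_\gamma$ acts on $V_0^{\gamma,k}$ by $(-1)^k$.

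\begin{prop}\label{prop:lattice}\hfill
\begin{enumerate}
\item The action of $N_K(S)$ on $\sH(e_0)$ induces the diagonal action of $W$ on $V_0\otimes Q$.
\item For $\xi\in\fc$, the lattice $\sH(X_\xi)$ equals
\[
\Lambda_\xi:=\Big\{m\in V_0\otimes R\ \Big|\ m\in\bigoplus_kV_0^{\gamma,k}\otimes\check\gamma^kR\ \text{ for every root $\gamma$ of }H_\xi\Big\}.
\]
\end{enumerate}
\end{prop}

\begin{proof}
Let $\gamma$ be a simple root of $H$, and let $M$ be the standard Levi subgroup attached to the corresponding $\sigma$-orbit of simple roots. Choose a dominant cocharacter $\nu$ of $S$ with centralizer $M$. The derived group of $M$ is either $\mathrm{SL}_2$ with trivial action of $\sigma$, or $\mathrm{SL}_2^r$ with the cyclic action. In both cases $U_M$ is the open cell in the ordinary affine Grassmannian of $\mathrm{SL}_2$, in the variable $t^r$ or $t$.

Let $Z_k\subset U_M$ be the intersection of $U_M$ with the Schubert variety of dimension $2k$. It is rationally smooth, so its IC sheaf is $A_k=\C_{Z_k}[2k]$. By (S3),
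\[
F_M:=q_!(\IC(V)|_{U^\nu})\cong\bigoplus_kV^{(k)}\otimes A_k
\]
for some multiplicity spaces $V^{(k)}$. The induced decomposition of $V_0=H^0_c(U^+\cap U_M,F_M)$ is $\bigoplus_kV_0^{\gamma,k}$. Since $f_\xi\circ q=f_\xi$, base change gives
\begin{align*}
\sH(X_\xi\cap U^\nu)&=H^*_{c,S}(X_\xi\cap U_M,F_M),\\
\sH(U^+)&=H^*_{c,S}(U^+\cap U_M,F_M),\\
\sH(q^{-1}(e_0))&=H^*_S(e_0,F_M).
\end{align*}
These identifications commute with the restriction maps, and the last one is equivariant for $N_{M^\sigma}(S)$.

We compute with each $A_k$ separately. Its equivariant stalk at $e_0$ is $Ru_k$, where $u_k$ has degree $-2k$ and is fixed by $N_{M^\sigma}(S)$. Let $Z$ be $U^+\cap U_M$ or $X_\xi\cap U_M$. Suppose that $H^*_c(Z,A_k)$ lies in a single degree $d$. Then $H^*_{c,S}(Z,A_k)$ is free and generated in degree $d$. By localization it is a submodule of $Ru_k$, and it agrees with $Ru_k$ at every height one prime other than $(\check\gamma)$. So it equals $\check\gamma^{k+d/2}Ru_k$. There are three cases.
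\begin{enumerate}
\item[(a)] If $Z=U^+\cap U_M$, then $d=0$ by (S3).
\item[(b)] If $Z=X_\xi\cap U_M$ and $\gamma$ is not a root of $H_\xi$, then $M_\xi=T$. So $d=0$, by Proposition \ref{prop:parity}(1) for $M$.
\item[(c)] If $Z=X_\xi\cap U_M$ and $\gamma$ is a root of $H_\xi$, then $f_\xi$ vanishes on $U_M$. So $R\Gamma_c(Z,A_k)=i_0^!A_k$, and $d=2k$.
\end{enumerate}

By (a) we have $V_0^{\gamma,k}=V^{(k)}\otimes\check\gamma^ku_k$. A representative of $s_\gamma$ in $M^\sigma$ acts on this space by $(-1)^k$, in agreement with the usual action. The simple reflections generate $W$, so (1) follows.

A free $R$-module is the intersection of its localizations at the height one primes $\mathfrak q$. If $\mathfrak q$ is not generated by a coroot, then $S_{\mathfrak q}$ fixes only $e_0$, and so $\sH(X_\xi)_{\mathfrak q}=V_0\otimes R_{\mathfrak q}$. If $\mathfrak q=(\check\gamma)$ with $\gamma$ simple, then the fixed locus is $U_M$, and so $\sH(X_\xi)_{\mathfrak q}=\sH(X_\xi\cap U^\nu)_{\mathfrak q}$. Comparing (b) and (c) with (a), we obtain
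\[
\sH(X_\xi)_{(\check\gamma)}=
\begin{cases}
\bigoplus_kV_0^{\gamma,k}\otimes\check\gamma^kR_{(\check\gamma)}&\text{if $\gamma$ is a root of }H_\xi,\\
V_0\otimes R_{(\check\gamma)}&\text{otherwise.}
\end{cases}
\]
This holds for all $\xi\in\fc$. We have $w\,\sH(X_\xi)=\sH(X_{w\xi})$ for $w\in W$, so by (1) the formula extends to all roots $\gamma$. This proves (2).
\end{proof}

Every semisimple element of $\p^*$ is $K$-conjugate to an element of $\fc$ \cite{Vi}. The next theorem therefore gives all semisimple stalks of $\Phi(V)$. Let $\cN_\xi$ be the nilpotent cone of $H_\xi$.

\begin{theorem}\label{thm:stalk}
For every $\xi\in\fc$ there are isomorphisms of graded spaces
\[
H^*_{K_\xi}\big(\Phi(V)_\xi\big)\cong(V\otimes\Sym\fh_\xi)^{H_\xi},\qquad
H^*\big(\Phi(V)_\xi\big)\cong(V\otimes\C[\cN_\xi])^{H_\xi},
\]
where polynomial degrees are doubled.
\end{theorem}

\begin{proof}
Since $K_\xi$ is connected, \eqref{eq:stalk} and Proposition \ref{prop:lattice} give $H^*_{K_\xi}(\Phi(V)_\xi)=\Lambda_\xi^{W_\xi}$.

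We apply \cite[Theorem 2]{KNV} to $H_\xi$. It states that the Chevalley restriction map $(V\otimes\Sym\fh_\xi)^{H_\xi}\to V_0\otimes R$ is injective. Its image consists of the $W_\xi$-invariant elements whose component in $V_0^{\gamma,k}\otimes R$ is divisible by $\check\gamma^k$, for all $k$ and all simple roots $\gamma$ of $H_\xi$. By invariance the same condition then holds for all roots of $H_\xi$. So the image is $\Lambda_\xi^{W_\xi}$, which gives the first isomorphism.

By Proposition \ref{prop:parity} the ordinary cohomology is even. It is therefore the quotient of the equivariant cohomology by the invariants of positive degree. By Kostant's theorem these invariants generate the ideal of $\cN_\xi$, which gives the second isomorphism.
\end{proof}

\begin{theorem}\label{thm:generic}
On $\p^*_\rs$ we have $\cH^{2i+1}\Phi(V)=0$ and $\cH^{2i}\Phi(V)\cong\cL(E_i(V))$. Moreover $\bigoplus_iE_i(V)\cong V_0$ as representations of the group generated by the short simple reflections.
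\end{theorem}

\begin{proof}
A $K$-equivariant sheaf on $\p^*_\rs$ is the same as a $W_\p$-equivariant sheaf on $\fc_\reg$. The action of $W_\p$ can be read from that of $N_K(S)$.

Take the $S$-equivariant cohomology sheaves of $\Phi(V)|_{\fc_\reg}$. Their sum $\mathcal E$ is a $W$-equivariant sheaf of graded $R$-modules with stalks $\sH(X_\xi)$. Restriction to the section $\fc_\reg\times\{e_0\}$ gives an equivariant morphism from $\mathcal E$ to the constant sheaf with stalk $\sH(e_0)\otimes_RQ$. By Proposition \ref{prop:lattice} it is injective on each stalk, and the image $\Lambda=\Lambda_\xi$ does not depend on $\xi\in\fc_\reg$. So $\mathcal E$ is the constant sheaf $\Lambda$, with the action of Proposition \ref{prop:lattice}(1).

By evenness, $\cH^*\Phi(V)|_{\fc_\reg}=\mathcal E/R_+\mathcal E$. This is the constant sheaf with stalk
\[
\Lambda/R_+\Lambda=\Lambda^{W_\lo}/R_+^{W_\lo}\Lambda^{W_\lo}=\bigoplus_iE_i(V),
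\]
as in Theorem \ref{thm:stalk}. These identifications respect $W$, because Chevalley restriction commutes with $N_H(T_H)$. This proves the first assertion.

A $W$-stable graded complement of $R_+\Lambda$ gives a $W$-equivariant isomorphism $\Lambda\cong R\otimes\bigoplus_iE_i(V)$. Let $\eta\in\operatorname{Spec}R=\ft_H^*$ be the sum of the positive long roots. It is fixed by the short simple reflections, and no long coroot vanishes on it. Hence $\Lambda$ and $V_0\otimes R$ have the same fiber at $\eta$. This proves the second assertion.
\end{proof}

\subsection{Case $X_N=A_{2\ell}$}
Here $K_\xi$ is finite for $\xi\in\p^*_\rs$, so torus localization is not available. We use convolution instead.

\begin{lemma}\label{lem:irrelevant}
Let $\xi\in\p^*_\rs$ and $y\in\Gr\smallsetminus U$. There is an algebraic homomorphism $h:\mathbb G_a\to U$ such that $h(s)y=y$ and $f_\xi(h(s))=s$ for all $s$.
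\end{lemma}

\begin{proof}
Write $y=uke_\lambda$ with $u\in U$, $k\in K$ and $\lambda\ne0$. The character $f_\xi$ is invariant under conjugation by $u$. After replacing $\xi$ by $k^{-1}\xi$, we may assume $y=e_\lambda$.

Grade $\p$ and $\C^n$ by the nonzero cocharacter $\nu_\lambda$ of $K$. Suppose that $\xi$ is orthogonal to $\p_{<0}$. Then $\xi\in\p_{\le0}$, so $\xi$ preserves the nonzero isotropic subspace $(\C^n)_{<0}$. It then has an isotropic eigenvector, which is impossible. Hence there is $x\in\p_{<0}$ with $\langle\xi,x\rangle=1$. Put $h(s)=\exp(sxt^{-1})$. This element lies in $U$, and $t^{-\nu_\lambda}h(s)t^{\nu_\lambda}\in G(\cO)$. So it has the required properties.
\end{proof}

\begin{prop}\label{prop:tensor}
On $\p^*_\rs$ there is a $K$-equivariant isomorphism $\Phi(V)\otimes\Phi(V')\cong\Phi(V\otimes V')$.
\end{prop}

\begin{proof}
Identify the convolution space $G(\cK)^\sigma\times^{G(\cO)^\sigma}\Gr$ with $\Gr\times\Gr$ by $[g,z]\mapsto(ge_0,gz)$. Let $A$ be the twisted external product of $\IC(V)$ and $\IC(V')$. By (S1) and base change, $\Psi(V\otimes V')$ is the compactly supported direct image of $A$ under
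\[
\Gr\times U\to\p,\qquad(y,g)\mapsto\pi(g).
\]
Parametrize the open subset $U\times U$ by $(y,g)=(g_1,g_1g_2)$. In these coordinates $A$ is $\IC(V)\boxtimes\IC(V')$, and $\pi(g)=\pi(g_1)+\pi(g_2)$. Extension by zero therefore gives a $K$-equivariant morphism
\[
a_!\big(\Psi(V)\boxtimes\Psi(V')\big)\to\Psi(V\otimes V').
\]
Its Fourier transform is a morphism $\Phi(V)\otimes\Phi(V')\to\Phi(V\otimes V')$. The stalk of the cone at $\xi$ is $R\Gamma_c\big((\Gr\smallsetminus U)\times X_\xi,A\big)$.

Let $\xi\in\p^*_\rs$. By base change it suffices to show that $R\Gamma_c(\{y\}\times X_\xi,A)=0$ for each $y\notin U$. The restriction of $A$ to $\{y\}\times\Gr$ is equivariant for the stabilizer of $y$, and so for the subgroup $h(\mathbb G_a)$ of Lemma \ref{lem:irrelevant}. Left multiplication by this subgroup gives
\[
X_\xi\cong\{s\in\C\mid\re s\le0\}\times f_\xi^{-1}(0),
\]
and the sheaf is pulled back from the second factor. A closed half-plane has no compactly supported cohomology. The claim follows.
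\end{proof}

\begin{theorem}\label{thm:odd}
For every representation $V$ of $\mathrm{SO}_n$ we have $\Phi(V)|_{\p^*_\rs}\cong\cL(\Theta(V))$.
\end{theorem}

\begin{proof}
Every simple module is a summand of a tensor power of $\C^n$. By Lemma \ref{lem:wedge} and Proposition \ref{prop:tensor}, it follows that $\Phi(V)|_{\p^*_\rs}=\cL(\Theta'(V))$ for some representation $\Theta'(V)$ of $\Gamma$. Moreover $\Theta'$ defines a homomorphism of representation rings.

The functor $\Theta$ also defines such a homomorphism. Indeed, Clifford multiplication gives a $\Gamma$-equivariant map $\Theta(V)\otimes\Theta(V')\to\Theta(V\otimes V')$. It is bijective, because $e_Ae_{A'}$ spans the $\chi_A\chi_{A'}$-eigenspace of $\mathrm{Cl}^+$.

By Lemma \ref{lem:wedge} the two homomorphisms agree on the modules $\wedge^j\C^n$. These generate the representation ring of $\mathrm{SO}_n$. Since $\Gamma$ is finite, we conclude that $\Theta'(V)\cong\Theta(V)$.
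\end{proof}

\begin{remark}\label{rem:twist}
A transposition in $\fS_n$ has trace $\binom{n-2}2+1$ on $\Theta(\wedge^2\C^n)$, and trace $\binom{n-2}2-1$ on $\wedge^2\Theta(\C^n)$. So $\Phi|_{\p^*_\rs}$ is not the restriction functor along any homomorphism $\pi_1^K(\p^*_\rs)\to H$. The twist by the Clifford algebra is the cocycle twist that defines the quantum group $O_n^{-1}$ of Banica--Bichon--Collins \cite{BBC}.
\end{remark}

\section{Applications}\label{sec:app}

We return from $\Phi(V)$ to the direct image $\Psi(V)$. For small $V$ we first need to know its support.

\begin{lemma}\label{lem:nilp}
If $\lambda$ is small, then $\pi(\Gr_\lambda\cap U)\subset\cN_\p$.
\end{lemma}

\begin{proof}
For $r=2$ in types $A$ and $D$, this is \cite[Theorem 4.2]{HK}. In the other two cases there is a largest small weight, and by continuity we may take $\lambda$ to be that weight. Let $\rho$ be a representation of $G$ of dimension $27$, resp.\ $8$. Let $d_1\ge d_2\ge\cdots$ be the weights of $\nu_\lambda$ on $\rho$.

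For $(E_6,2)$, the weight $\lambda$ is the highest weight of the $273$-dimensional module. In Bourbaki's numbering $\nu_\lambda=\check\omega_3+\check\omega_5$, and the positive $d_i$ are $3,3,2,2,2,1,1,1,1,1,1$. For $(D_4,3)$, the weight $\lambda$ is the highest root. Then $\nu_\lambda$ is three times the highest coroot, and the positive $d_i$ are $3,3$. In both cases the multiset of all $d_i$ is stable under negation.

Let $g\in\Gr_\lambda\cap U$, and consider the eigenvalues of $\rho(g)$ in an algebraic closure of $\cK$. Suppose that $k$ of them differ from $1$, that $j_+$ have positive valuation, and that $j_-$ have negative valuation. Let $D$ be the sum of the positive valuations. As $\det\rho(g)=1$, the sum of the negative ones is $-D$.

The traces of $\wedge^{j_-}\rho(g)$ and of $\wedge^{j_+}\rho(g)^{-1}$ both have valuation $-D$. Hence $D\le d_1+\dots+d_j$, where $j=\min(j_+,j_-)$. The trace of $\wedge^k(\rho(g)-1)$ is a nonzero polynomial in $t^{-1}$. It is divisible by $t^{-k}$ and has valuation at least $-D$. Therefore
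\[
2j\le k\le D\le d_1+\dots+d_j .
\]
For $E_6$ the right side is at most $j+7$, so $j\le7$ and $k\le14$. For $D_4$ we get $k\le6$.

The matrix $\rho(\pi(g))$ is the value of $t(\rho(g)-1)$ at $t=\infty$, so it has at most $k$ nonzero eigenvalues. The semisimple part of $\pi(g)$ is $K$-conjugate to an element $z\in\ft_1$ \cite{Vi}. For $E_6$, the eigenvalues of $z$ are $2a_1,2a_2,2a_3$ once each and $-a_1,-a_2,-a_3$ eight times each, where $a_1+a_2+a_3=0$. If $z\ne0$, then at least $18$ of them are nonzero. For $D_4$, they are $\pm a$ three times each and $\pm\sqrt{-3}\,a$ once each. If $z\neq0$, then all $8$ are nonzero. In both cases we conclude that $z=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:app}]
The functor $\Four[\dim\p]$ is a t-exact equivalence, and the cohomology sheaves of $\Phi(V)|_{\p^*_\rs}$ are local systems. So the multiplicity of $\Spr(E)$ in ${}^p\cH^j\Psi(V)$ equals the multiplicity of $\cL(E)$ in $\cH^j\Phi(V)|_{\p^*_\rs}$. Now (1) follows from Theorem \ref{thm:generic}.

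Let $V$ be small. By Lemma \ref{lem:nilp}, $\Psi(V)$ is supported on $\cN_\p$. By Lemma \ref{lem:spr}, each of its perverse cohomology sheaves is a direct sum of sheaves $\Spr(E)$. By (1), the odd ones vanish and ${}^p\cH^{2i}\Psi(V)=\Spr(E_i(V))$. The obstructions to splitting the perverse filtration lie in Ext groups of odd degree. These vanish by Lemma \ref{lem:spr}, which proves (2).
\end{proof}

In type $A_{2\ell}$, the argument for (1) shows that $\IC(\overline{\mathbb O}_j)$ can occur in $\Psi(V)$ only in perverse degree zero. Its multiplicity there is that of $\Theta(\wedge^j\C^n)$ in $\Theta(V)$.

\begin{example}
Let $(X_N,r)=(E_6,2)$. Denote the nontrivial small simple modules by their dimensions, and let $\tau$ be the two-dimensional simple module of $W_\p=\fS_3$. Restrict to $N_H(H_\lo)$, and discard the summands without a zero weight. Using $\wedge^2\mathbf{26}=\mathbf{52}\oplus\mathbf{273}$, one finds
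\[
\mathbf{26}\rightsquigarrow\tau,\qquad\mathbf{52}\rightsquigarrow\mathfrak{so}_8,\qquad\mathbf{273}\rightsquigarrow\mathrm{sgn}\oplus(\tau\otimes\mathfrak{so}_8).
\]
The covariants of $\mathfrak{so}_8$ on $\cN_\lo$ are the differentials of the basic invariants. They have degrees $1,3,3,5$, and $\fS_3$ acts on them by $1,\tau,1$.

Let $P_d$ be the IC sheaf of the nilpotent orbit of dimension $d$. We have $\Spr(1)=P_0$. The Schubert variety of $\mathbf{26}$ has dimension $16$, so $\Spr(\tau)=P_{16}$ and $\Spr(\mathrm{sgn})=P_{24}$. Theorem \ref{thm:app} gives
\begin{align*}
\Psi(\mathbf{26})&=P_{16},\\
\Psi(\mathbf{52})&=P_0[-2]\oplus P_{16}[-6]\oplus P_0[-10],\\
\Psi(\mathbf{273})&=P_{24}\oplus P_{16}[-2]\oplus(P_0\oplus P_{16}\oplus P_{24})[-6]\oplus P_{16}[-10].
\end{align*}
For $(D_4,3)$, the same computation gives $\Psi(\mathbf 7)=P_6$ and $\Psi(\mathbf{14})=P_0[-2]\oplus P_6[-4]$.
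\end{example}

\begin{thebibliography}{BBMY}

\bibitem[AH]{AH} P. Achar, A. Henderson, \emph{Geometric Satake, Springer correspondence, and small representations}, Selecta Math. 19 (2013), 949--986.

\bibitem[AHR]{AHR} P. Achar, A. Henderson, S. Riche, \emph{Geometric Satake, Springer correspondence, and small representations II}, Represent. Theory 19 (2015), 94--166.

\bibitem[ALRR]{ALRR} P. Achar, J. Louren\c co, T. Richarz, S. Riche, \emph{A modular ramified geometric Satake equivalence}, arXiv:2403.10651.

\bibitem[BBC]{BBC} T. Banica, J. Bichon, B. Collins, \emph{The hyperoctahedral quantum group}, J. Ramanujan Math. Soc. 22 (2007).

\bibitem[BBMY]{BBMY} R. Bezrukavnikov, P. Boixeda Alvarez, M. McBreen, Z. Yun, \emph{Affine Springer fiber and the small quantum group}, arXiv:2604.11966.

\bibitem[Bra]{Bra} T. Braden, \emph{Hyperbolic localization of intersection cohomology}, Transform. Groups 8 (2003), 209--216.

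\bibitem[Ch]{Ch} T.-H. Chen, \emph{A relative Langlands dual realization of $T^*(G/K)$ and derived Satake}, arXiv:2601.18022.

\bibitem[CVX]{CVX} T.-H. Chen, K. Vilonen, T. Xue, \emph{Springer correspondence, hyperelliptic curves, and cohomology of Fano varieties}, Math. Res. Lett. 27 (2020); arXiv:1510.05986.

\bibitem[Dj]{Dj} D. Djokovi\'c, \emph{Classification of nilpotent elements in simple real Lie algebras $E_{6(6)}$ and $E_{6(-26)}$ and description of their centralizers}, J. Algebra 116 (1988).

\bibitem[EM]{EM} S. Evens, I. Mirkovi\'c, \emph{Characteristic cycles for the loop Grassmannian and nilpotent orbits}, Duke Math. J. 97 (1999), 109--126.

\bibitem[FK]{FK} M. Finkelberg, D. Kubrak, \emph{Vanishing cycles on Poisson varieties}, Funct. Anal. Appl. 49 (2015).

\bibitem[GR]{GR} V. Ginzburg, S. Riche, \emph{Differential operators on $G/U$ and the affine Grassmannian}, J. Inst. Math. Jussieu 14 (2015), 493--575.

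\bibitem[GKM]{GKM} M. Goresky, R. Kottwitz, R. MacPherson, \emph{Equivariant cohomology, Koszul duality, and the localization theorem}, Invent. Math. 131 (1998), 25--83.

\bibitem[Gri]{Gri} M. Grinberg, \emph{A generalization of Springer theory using nearby cycles}, Represent. Theory 2 (1998), 410--431.

\bibitem[HR]{HR} T. Haines, T. Richarz, \emph{The test function conjecture for parahoric local models}, J. Amer. Math. Soc. 34 (2021), 135--218.

\bibitem[HNY]{HNY} J. Heinloth, B. C. Ng\^o, Z. Yun, \emph{Kloosterman sheaves for reductive groups}, Ann. of Math. 177 (2013), 241--310.

\bibitem[He]{He} A. Henderson, \emph{Fourier transform, parabolic induction, and nilpotent orbits}, Transform. Groups 6 (2001), 353--370.

\bibitem[HK]{HK} J. Hong, K. Korkeathikhun, \emph{Nilpotent varieties in symmetric spaces and twisted affine Schubert varieties}, arXiv:2101.11677.

\bibitem[KS]{KS} M. Kashiwara, P. Schapira, \emph{Sheaves on manifolds}, Springer, 1990.

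\bibitem[KNV]{KNV} S. Khoroshkin, M. Nazarov, E. Vinberg, \emph{A generalized Harish-Chandra isomorphism}, Adv. Math. 226 (2011); arXiv:0912.1100.

\bibitem[Ki]{Ki} D. King, \emph{The component groups of nilpotents in exceptional simple real Lie algebras}, Comm. Algebra 20 (1992).

\bibitem[Sa]{Sa} M. Saito, \emph{Mixed Hodge modules}, Publ. Res. Inst. Math. Sci. 26 (1990), 221--333.

\bibitem[Vi]{Vi} E. Vinberg, \emph{The Weyl group of a graded Lie algebra}, Math. USSR-Izv. 10 (1976), 463--495.

\bibitem[Yu]{Yu} Z. Yun, \emph{Epipelagic representations and rigid local systems}, Selecta Math. 22 (2016), 1195--1243.

\bibitem[Zh]{Zh} X. Zhu, \emph{The geometric Satake correspondence for ramified groups}, Ann. Sci. \'Ec. Norm. Sup\'er. 48 (2015), 409--451.

\end{thebibliography}

\end{document}
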